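# Second-order BSDEs with jumps: well-posedness with a model-independent jump integrand

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence and uniqueness for second-order BSDEs with jumps in which all three unknowns $(Y,Z,U)$ are independent of the probability measure. The data are only Borel and square integrable. The jump integrand $U$ is the vertical increment of the pathwise value function. The increasing process must be allowed to jump together with the canonical process, subject to one additional minimality condition. We also determine exactly when the usual formulation, with a predictable increasing process, admits a model-independent $U$. It does for nonlinear Lévy models with uniformly continuous data, and it can fail for a bounded Borel terminal condition.

## 1. Introduction

A second-order BSDE with jumps is the equation

$$
Y_t=\xi+\int_t^T f^P_s(Y_s,Z_s,U_s)\,ds-\int_t^T Z_s\,dX^{c,P}_s-\int_t^T\!\!\int U_s(x)\,\tilde\mu^P(ds,dx)-\int_t^T dN^P_s+K^P_T-K^P_t. \tag{1}
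$$

It must hold under every $P$ in a possibly non-dominated set $\mathcal P$. Here $N^P$ is an orthogonal martingale and $K^P$ is increasing and minimal.

### Known results

The continuous theory is due to Soner, Touzi and Zhang [STZ] and, for measurable data, to Possamaï, Tan and Zhou [PTZ].

Kazi-Tani, Possamaï and Zhou introduced (1) with $N^P=0$, predictable $K^P$ and a single $U$. Their main theorem [KPZ1, Theorem 4.1] represents $Y$ as an essential supremum of solutions of BSDEs, which gives uniqueness. It concerns a particular class of martingale laws with the martingale representation property. Existence is treated in [KPZ2] for uniformly continuous data and in [DMZ] by measurable selection. For a zero generator and finite-activity $G$-Lévy processes, see Paczka [Pa].

The most general well-posedness theorem is that of Possamaï, Rodrigues and Saplaouras [PRS1, PRS2]. In it, $U$ is replaced by a family $(U^P)_{P\in\mathcal P}$. In the introduction of [PRS2] (September 2026), they point out that the claim in [KPZ2, DMZ] that $U$ can be chosen independently of $P$ lacks a rigorous proof. They doubt that it holds in general, discuss an obstruction, and leave open whether other methods can resolve the issue. The question matters because optimal controls are read off from $(Y,Z,U)$, and a robust control cannot depend on the unknown model.

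### What is new

1. **Well-posedness with a single $U$** (Theorems 1 and 2). We enlarge the class of solutions of [KPZ1] and prove uniqueness in the larger class. In this class we prove existence for Borel data, with an explicit $U$.
2. **An exact criterion for aggregation** (Theorem 3). We give a necessary and sufficient condition for the family $(U^P)$ of the usual formulation to aggregate. It holds for nonlinear Lévy models with uniformly continuous data. An example shows that it can fail, in line with the doubts in [PRS2]. So the enlargement in item 1 cannot be avoided.
3. **Weaker hypotheses than in [KPZ1].** The representation holds for an arbitrary set of laws with absolutely continuous characteristics. It needs no martingale representation, Blumenthal law or non-degeneracy. The jump condition $\gamma\ge-1+\delta$ is relaxed to $\gamma\ge-1$. The $\mathbb L^{2,\kappa}$ conditions are replaced by plain second moments.

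We work, like [KPZ1], on a finite horizon with characteristics absolutely continuous in time. The more general clocks of [PRS1, PRS2], which include discrete time, are not treated.

The idea is as follows. The process $Y$ is the right limit of a value function $V$. At a jump time $\tau$ of $X$,

$$\Delta Y_\tau=(V_\tau-Y_{\tau-})-(V_\tau-Y_\tau).$$

The first term is caused by the jump and is model-independent. The second is caused by the choice of model just after the jump. The usual $U^P$ mixes the two, and we separate them.

## 2. Setting and results

### Notation

Let $\Omega$ be the space of càdlàg paths $[0,T]\to\mathbb R^d$ starting at $0$. Let $X$ be the canonical process, $\mu$ its jump measure and $\mathbb F=(\mathcal F_t)$ the raw filtration. We write $\mathbb F^P$ for the usual augmentation under $P$, and $R^*_t=\sup_{s\le t}|R_s|$.

A *raw time* is an $\mathbb F$-stopping time with values in $[0,T]$. By Galmarino's test, $\mathcal F_\tau=\sigma(X_{\cdot\wedge\tau})$ for raw $\tau$. A *jump time* is a raw time with $\Delta X_\tau\neq0$ on $\{\tau<T\}$. The unqualified term "stopping time" refers to $\mathbb F^P$. We always use $\mathbb F$-predictable versions of $\mathbb F^P$-predictable objects. Our references for the general theory are [DM, JS].

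Set

$$\omega\oplus_t x=\omega\,1_{[0,t)}+(\omega_{t-}+x)\,1_{[t,T]}.$$

The map $(\omega,t,x)\mapsto(t,\omega\oplus_tx)$ is predictable, as one checks coordinate by coordinate. For a predictable function $W$, put $\widehat W_t=W_t(\Delta X_t)1_{\{\Delta X_t\ne0\}}$.

Let $\mathfrak A$ be the set of laws under which $X$ is a semimartingale with characteristics $(b^P_t\,dt,\ a_t\,dt,\ \nu^P_t(dx)\,dt)$, for the truncation $x1_{\{|x|\le1\}}$. Under such a law, the jumps of $X$ are totally inaccessible. We use three facts.

- **(S1)** The set $\mathfrak A$ is Borel. The triplet $(b^P,a,\nu^P)$ can be chosen $\mathbb F$-predictable and jointly Borel in $(P,\omega,t)$, with $a$ independent of $P$ [NN1, Theorem 2.6].
- **(S2)** Let $\tau$ be raw and let $P^\tau_\omega$ be the regular conditional law given $\mathcal F_\tau$. For $P$-a.e. $\omega$, the process $X$ is a $P^\tau_\omega$-semimartingale after $\tau(\omega)$, with the same differential characteristics [NN2, Theorem 3.1].
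- **(S3)** If $P=P'$ on $\mathcal F_\tau$, their characteristics agree on $[0,\tau]$. Indeed, the local martingales that determine them [JS, II.2.21] are $\mathcal F_\tau$-measurable once stopped at $\tau$.

Write $m^P=P(d\omega)\,dt\,\nu^P_t(dx)$, $|z|_a^2=z^\top az$ and $\|u\|_\nu^2=\int u^2d\nu$. A predictable function satisfies $W\ge0$ $m^P$-a.e. if and only if $\widehat W_\tau\ge0$ $P$-a.s. for every jump time $\tau$.

When $\int_0^T(|z|_a^2+\|u\|_\nu^2)\,dt<\infty$ a.s., set $I(z,u)=z\cdot X^{c,P}+u*\tilde\mu^P$. An *orthogonal martingale* is a locally square-integrable martingale $n$ with $n_0=0$ and $\langle n,I(z,u)\rangle=0$ for all such $(z,u)$.

Every locally square-integrable martingale has the form $M=M_0+I(z,u)+n$ [JS, III.4.24]. Here $u$ is the *jump projection* of $M$: it satisfies $E[(H\Delta M)*\mu_T]=E[(Hu)*\mu_T]$ for all predictable $H$ for which the left side converges absolutely.

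### The data

Let $\emptyset\ne\mathcal P\subset\mathfrak A$ and let $\xi$ be Borel. The generator $F(t,\omega,y,z,u,b,a,\nu)$ is real valued and defined for $u\in L^2(\nu)$. For each fixed $u\in C_c(\mathbb R^d\setminus\{0\})$, it is Borel in the other variables. Put

$$f^P_t(y,z,u)=F(t,X\oplus_t0,y,z,u,b^P_t,a_t,\nu^P_t).$$

We assume throughout that for some $L\ge1$, with the other arguments fixed,

$$|F(y,z)-F(y',z')|\le L(|y-y'|+|z-z'|_a),\tag{F1}$$

$$F(u)-F(u')\le\sup\Big\{\int\gamma\,(u-u')\,d\nu:\ -1\le\gamma\le L,\ \|\gamma\|_\nu\le L\Big\},\tag{F2}$$

and that

$$\Lambda:=\sup_{P\in\mathcal P}E^P[(G^P)^2]<\infty,\qquad G^P=|\xi|+\int_0^T|f^P_t(0,0,0)|\,dt.\tag{F3}$$

Unless stated otherwise, constants $C$ depend only on $L,T,\Lambda$.

By (F2), $F$ is $L$-Lipschitz in $u$. Fix a countable set $\mathcal C\subset C_c(\mathbb R^d\setminus\{0\})$ that is dense for uniform convergence with a common compact support. Then $F(u)=\inf_{v\in\mathcal C}\{F(v)+L\|u-v\|_\nu\}$. This formula makes all compositions below measurable.

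### Solutions

Let $\mathcal G_t=\bigcap_{P,P'\in\mathcal P}\mathcal F_t^{(P+P')/2}$. The filtration $\mathbb G=(\mathcal G_t)$ is right-continuous. It contains the universal completion of $\mathbb F$ and the $\mathcal P$-polar sets.

A function $U(\omega,t,x)$ is *model-independent* if, for any $P,P'\in\mathcal P$, some $\mathbb F$-predictable function equals $U$ both $m^P$-a.e. and $m^{P'}$-a.e. This covers all $\mathbb G$-predictable functions. It also covers all functions measurable for the universal completion of the predictable $\sigma$-field. Under a given $P$, we work with a predictable version.

Let $\mathcal P(\tau,P)$ and $\mathcal P(t+,P)$ be the sets of $P'\in\mathcal P$ that agree with $P$ on $\mathcal F_\tau$ and on $\mathcal F_{t+}$, respectively.

**Definition.** A *solution* is a triple $(Y,Z,U)$ with $Y$ càdlàg and $\mathbb G$-adapted, $Z$ $\mathbb G$-predictable and $U$ model-independent, such that the following holds. For each $P\in\mathcal P$, the integral $I(Z,U)$ is defined, and (1) holds with an orthogonal martingale $N^P$ and

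$$K^P=A^P+\kappa^P*\mu.$$

Here $A^P$ is predictable, càdlàg, increasing and null at $0$, and $\kappa^P\ge0$ is a predictable function. We require $\sup_PE^P[(Y^*_T)^p+(K^P_T)^p]<\infty$ for some $p>1$. Finally, for all $P\in\mathcal P$,

$$\inf_{P'\in\mathcal P(t+,P)}E^{P'}[K^{P'}_T-K^{P'}_t]=0\quad\text{for all }t<T,\tag{M1}$$

$$\inf_{P'\in\mathcal P(\tau,P)}E^{P'}[\widehat\kappa^{P'}_\tau]=0\quad\text{for all jump times }\tau.\tag{M2}$$

A *classical solution* is defined in the same way, but with $\kappa^P=0$ and with $U$ replaced by a family of predictable functions $U^P$. This is the type of solution used in [PRS2].

If $P$ has the martingale representation property, then $N^P=0$.

For a stopping time $\tau$ and $\eta\in L^2(\mathcal F^P_\tau)$, let $y^P(\tau,\eta)$ be the first component of the square-integrable solution of

$$dy=-f^P(y,z,u)\,dt+dI(z,u)+dn,\qquad y_\tau=\eta,$$

where $n$ is orthogonal. We keep it constant after $\tau$, and write $y^P=y^P(T,\xi)$. Existence and $L^2$-stability follow from the usual contraction argument; see [PR] for much more general results.

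**Theorem 1 (representation and uniqueness).** *Let $\mathcal P\subset\mathfrak A$ be arbitrary. For every solution and every classical solution, every $P\in\mathcal P$ and $t<s\le T$,*

$$Y_t=\operatorname*{ess\,sup}_{P'\in\mathcal P(t+,P)}y^{P'}_t(s,Y_s)\quad P\text{-a.s.},\tag{2}$$

*provided $Y_s\in L^2(P')$ for all $P'\in\mathcal P$, which is automatic for $s=T$. Up to null sets, there is at most one solution and at most one classical solution.*

*If $(Y,Z,U)$ is a solution and $\bar U^P$ is the jump projection of $Y$ under $P$, then $U$ is the smallest model-independent function with $U\ge\bar U^P$ $m^P$-a.e. for all $P$.*

**Comparison with [KPZ1].** Condition (M1) implies the conditional minimality condition of [KPZ1]. The converse holds when the conditional expectations involved are downward directed, as they are there by the pasting in their Lemma A.3. Their solutions are therefore solutions in our sense, with $N^P=0$ and $\kappa^P=0$. Their condition on $u$ implies (F2) when $\int(1\wedge|x|^2)\,d\nu$ is bounded on the domain of $F$. A bound of this kind is implicit in the uniform moment estimate in their proof.

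### Existence

Existence requires the usual structure of dynamic programming [ET, NvH]. Let $\mathfrak A(t,\omega)$ be the set of laws under which $X=\omega$ on $[0,t]$ a.s. and the law of $X_{\cdot\vee t}-X_t$ lies in $\mathfrak A$. Consider sets $\mathcal P(t,\omega)=\mathcal P(t,\omega_{\cdot\wedge t})\subset\mathfrak A(t,\omega)$ with $\mathcal P(0,\omega)=\mathcal P$. We assume the following for all $P\in\mathcal P$ and raw $\tau$.

- **(P1)** The set $\{(t,\omega,Q):Q\in\mathcal P(t,\omega)\}$ is analytic.
- **(P2)** $P^\tau_\omega\in\mathcal P(\tau(\omega),\omega)$ for $P$-a.e. $\omega$.
- **(P3)** If $Q$ is an $\mathcal F_\tau$-measurable kernel with $Q_\omega\in\mathcal P(\tau(\omega),\omega)$ for $P$-a.e. $\omega$, then $\int Q_\omega\,P(d\omega)\in\mathcal P$.

The basic example is the *nonlinear Lévy model* $\mathcal P_\Theta(t,\omega)$. It consists of all laws in $\mathfrak A(t,\omega)$ whose differential characteristics after $t$ lie in a given nonempty Borel set $\Theta$ of Lévy triplets [NN2, Theorem 2.1].

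For $Q\in\mathfrak A(t,\omega)$, solve the BSDE on $[t,T]$ and set $\mathcal Y(t,Q)=E^Q[y^Q_t]$. If $|\xi|+\int_t^T|f^Q_s(0,0,0)|\,ds\notin L^2(Q)$, set $\mathcal Y(t,Q)=-\infty$ instead. The value function is

$$V_t(\omega)=\sup_{Q\in\mathcal P(t,\omega)}\mathcal Y(t,Q).$$

Let $\mathbb D$ be the set of dyadic multiples of $T$ in $[0,T]$.

**Theorem 2 (existence).** *Under (P1)–(P3), a solution exists. It is given by $Y_T=\xi$ and*

$$Y_t=\lim_{r\in\mathbb D,\ r\downarrow\downarrow t}V_r,\qquad U_t(\omega,x)=V_t(\omega\oplus_tx)-V_t(\omega\oplus_t0).\tag{3}$$

*The limit exists outside a polar set, and $U=0$ where either term is infinite. For every $p\in[1,2)$,*

$$\sup_{P\in\mathcal P}E^P\Big[(Y_T^*)^p+\Big(\int_0^T(|Z|_a^2+\|U\|^2_{\nu^P})\,dt+\langle N^P\rangle_T\Big)^{p/2}+(K^P_T)^p\Big]<\infty.\tag{4}$$

*If $\sup_PE^P[(G^P)^q]<\infty$ for some $q>2$, then (4) also holds for $p=2$.*

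**Theorem 3 (aggregation in the usual formulation).** *Assume (P1)–(P3).*

*(a) The triple $(Y,Z,(\bar U^P))$ is the unique classical solution.*

*(b) The family $(\bar U^P)$ has a model-independent aggregator if and only if*

$$E^P[V_\tau]=E^P[Y_\tau]\quad\text{for all }P\in\mathcal P\text{ and all jump times }\tau.\tag{5}$$

*In that case $\kappa^P=0$ for all $P$, and the aggregator is the function $U$ in (3).*

*(c) Condition (5) holds for every nonlinear Lévy model under the following assumptions. The generator is uniformly continuous in $\omega$, uniformly in the other variables. The terminal condition is a limit of uniformly continuous Borel functions for the norm $\sup_P\|\cdot\|_{L^2(P)}$. Uniform continuity refers to the supremum norm, so uniform continuity for the Skorokhod metric suffices.*

*(d) There is a nonlinear Lévy model with $F=0$ and bounded Borel $\xi$ for which no function whatsoever aggregates $(\bar U^P)$.*

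## 3. Three lemmas under a single measure

In this section $P$ is fixed and omitted from the notation. We consider processes satisfying

$$dR=-f(R,z,u)\,dt+dM-dK,\qquad M=I(z,u)+n,\tag{6}$$

where $n$ is orthogonal and $K$ is adapted, càdlàg, null at $0$ and of finite variation. We write $|K|$ for its variation process.

**Lemma 1 (linearisation).** *Let (6) hold on $[\sigma,\tau]$, with $R^*_\tau,|K|_\tau\in L^p$ for some $p>1$. Let $y=y(\tau,\eta)$. There are predictable $\alpha,\beta,\gamma$ with $|\alpha|,|\beta|_a,\|\gamma\|_\nu\le L$ and $-1\le\gamma\le L$ such that*

$$R_\sigma-y_\sigma=E\Big[\Gamma_\tau(R_\tau-\eta)+\int_{(\sigma,\tau]}\Gamma_t\,dK_t\ \Big|\ \mathcal F^P_\sigma\Big].\tag{7}$$

*Here $\Gamma_\sigma=1$ and $d\Gamma=\Gamma_-(\alpha\,dt+dI(\beta,\gamma))$. Moreover, $\Gamma\ge0$ and $E[\sup_{t\ge\sigma}\Gamma_t^q\mid\mathcal F^P_\sigma]\le C_q$ for all $q\ge1$.*

*Proof.* The usual difference quotients give $\alpha$ and $\beta$. To construct $\gamma$, we first find a measurable maximiser in (F2).

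For $w\in L^2(\nu)$, put $\gamma^\lambda=((\lambda w)\vee(-1))\wedge L$ and $\lambda^*=\sup\{\lambda:\|\gamma^\lambda\|_\nu\le L\}\in(0,\infty]$. If $\lambda^*<\infty$, then $\|\gamma^{\lambda^*}\|_\nu=L$, and $\gamma^{\lambda^*}$ maximises $\gamma w-\gamma^2/(2\lambda^*)$ pointwise over $[-1,L]$. If $\lambda^*=\infty$, then $\lim_\lambda\gamma^\lambda$ is admissible and maximises $\gamma w$ pointwise. In both cases we obtain a maximiser $\gamma^w$ that depends measurably on the parameters.

If $F(u)\ge F(u')$, then $F(u)-F(u')=\int\vartheta\gamma^{u-u'}(u-u')\,d\nu$ for a measurable $\vartheta\in[0,1]$. Otherwise exchange $u$ and $u'$. So the difference of the generators along the two equations is $\alpha\,\delta y+\beta^\top a\,\delta z+\int\gamma\,\delta u\,d\nu$.

The jumps of $I(\beta,\gamma)$ lie in $[-1,L]$, and $d\langle I(\beta,\gamma)\rangle\le2L^2dt$. Hence $\Gamma\ge0$. For $q\ge2$ we have $(1+x)^q-1-qx\le C_qx^2$ on $[-1,L]$. Itô's formula and the inequalities of Gronwall and Doob then give the moment bound.

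Integration by parts, with $\Gamma_-dK+\Delta\Gamma\Delta K=\Gamma\,dK$, shows that $\Gamma(R-y)+\int\Gamma\,dK$ is a local martingale. By Hölder's inequality its supremum is integrable. This proves (7). ∎

In particular,

$$|R_\sigma-y_\sigma|\le C\,E\big[(|R_\tau-\eta|+|K|_\tau-|K|_\sigma)^{3/2}\mid\mathcal F^P_\sigma\big]^{2/3}.\tag{8}$$

Taking $R=0$ and $dK=-f(0,0,0)\,dt$ gives

$$|y_\sigma(\tau,\eta)|^2\le C\,E[\eta^2+G^2\mid\mathcal F^P_\sigma].\tag{9}$$

Next let $\sigma_k\downarrow\sigma$ and $\tau_k\downarrow\tau$ with $\sigma_k\le\tau_k$. Let $\eta_k\in L^2(\mathcal F^P_{\tau_k})$ be bounded in $L^2$ and converge a.s. to $\eta$. Apply (8) on $[\sigma_k,\tau_k]$ to $R=y(\tau,\eta)$, for which $dK=-1_{\{t>\tau\}}f(\eta,0,0)\,dt$. This gives

$$y_{\sigma_k}(\tau_k,\eta_k)\to y_\sigma(\tau,\eta)\quad\text{in }L^1.\tag{10}$$

**Lemma 2 (a priori estimate).** *Let (6) hold on $[0,T]$ with $K=A+J$, where $A$ is predictable and increasing, $J=\kappa*\mu$ and $\kappa\ge0$. Let $\rho_\lambda$ be the first time at which $\Delta J>\lambda$. Suppose that*

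$$E[R_\tau^2]\le c\ \text{ for all stopping times }\tau\le T,\qquad E[(\Delta J_{\rho_\lambda})^2;\rho_\lambda\le T]\le c\ \text{ for all }\lambda>0.$$

*Then, for $p\in[1,2)$, the quantity $E[(R_T^*)^p+\langle M\rangle_T^{p/2}+K_T^p]$ is bounded in terms of $p,c,L,T,\Lambda$.*

*Proof.* Put $\Psi_t=R^*_t+(\Delta J)^*_t+\int_0^t|f(0,0,0)|\,ds$. By the Lipschitz property and (6),

$$\int_0^t|f(R,z,u)|\,ds+K_t\le C(\Psi_t+\langle M\rangle_t^{1/2}+|M_t|).$$

We have $[M]\le[R]+2[M,A]+2[M,J]$. The process $[M,A]$ is a local martingale because $A$ is predictable. At a jump of $J$ we have $\Delta A=0$, so $|\Delta M|\le2\Psi$. Using $[R]=R^2-R_0^2-2\int R_-dR$, we obtain

$$[M]_t\le\Psi_t^2+2\Psi_t\int_0^t|f(R,z,u)|\,ds+6\Psi_tK_t+\text{a local martingale}.$$

Localisation and Young's inequality give, for every stopping time $\tau\le T$,

$$E[\langle M\rangle_\tau+K_\tau^2]\le C\,E[\Psi_\tau^2].\tag{11}$$

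In the rest of the proof, $C$ may also depend on $c$. Let $\tau_\lambda=\inf\{t:|R_t|>\lambda\}$. The hypotheses give

$$P(R^*_T>\lambda)+P((\Delta J)^*_T>\lambda)\le2c\lambda^{-2}.$$

For $\lambda\ge1$ and $\tau=\tau_\lambda\wedge\rho_\lambda\wedge T$, it follows that

$$E[(R^*_\tau)^2]\le E[(R_T^*\wedge\lambda)^2]+E[R^2_{\tau_\lambda\wedge T}]\le C(1+\log\lambda).$$

The same bound holds for $(\Delta J)^*_\tau$, using $\rho_\lambda$. By (11) and Chebyshev's inequality,

$$P(\langle M\rangle_T^{1/2}+K_T>\lambda)\le P(\tau<T)+C\lambda^{-2}(1+\log\lambda)\le C\lambda^{-2}(1+\log\lambda).$$

Integrating these tail bounds proves the lemma. ∎

Suppose that $R$ is a special semimartingale with $\sup_\tau E[R_\tau^2]<\infty$. Then $R^*$ is locally square integrable, and so is the martingale part of $R$. Hence $R$ has a unique decomposition (6) with $K$ predictable.

The next lemma is a nonlinear Doob–Meyer theorem. The device of cutting out short intervals before predictable jumps goes back to Peng [Pe].

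**Lemma 3.** *Let $R$ be such a process, with $K$ predictable, and let $S\le T$ be a stopping time. Suppose that $E[R_\sigma]\ge E[y_\sigma(\tau,R_\tau)]$ for all stopping times $\sigma\le\tau\le S$. Then $K$ is increasing on $[0,S]$.*

*Proof.* Stop all processes at $S$. By localisation we may assume that $M$ is square integrable and that $|K|_T\le m$ for a constant $m$.

On $[\sigma,\tau]$, the process $R+K-K_\sigma$ solves the BSDE with terminal value $R_\tau+K_\tau-K_\sigma$ and generator $f_t(\cdot-K_t+K_\sigma,\cdot,\cdot)$. Let $\delta f$ be the difference between $f(R,z,u)$ and the generator along $y(\tau,R_\tau)$. By $L^2$-stability,

$$E\int_\sigma^\tau|\delta f|^2dt\le C\,E[(|K|_\tau-|K|_\sigma)^2].$$

The hypothesis says that $E[K_\tau-K_\sigma+\int_\sigma^\tau\delta f\,dt]\ge0$. Therefore

$$E[K_\tau-K_\sigma]\ge-C\,E[\tau-\sigma]^{1/2}\,E[(|K|_\tau-|K|_\sigma)^2]^{1/2}.\tag{12}$$

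Fix $\sigma\le\tau\le S$ and $\varepsilon>0$. The times $\rho_j=\inf\{t:|K|_t\ge j\varepsilon\}$ are predictable, and they are infinite for $j>m/\varepsilon$. Using announcing sequences, choose stopping times $\rho_j'\in[\rho_{j-1},\rho_j]$ such that:

- the variation of $K$ on $(\rho_{j-1},\rho_j']$ is at most $\varepsilon$;
- the intervals $(\rho'_j,\rho_j]\cap[0,T]$ have total expected length at most $\varepsilon$.

Intersect all these intervals with $(\sigma,\tau]$ and apply (12) to each. Summing over each of the two families by the Cauchy–Schwarz inequality gives

$$E[K_\tau-K_\sigma]\ge-C(\sqrt{Tm\varepsilon}+m\sqrt\varepsilon).$$

Letting $\varepsilon\to0$ shows that $K$ is a submartingale. A predictable submartingale of finite variation is increasing. ∎

## 4. Proof of Theorem 1

Let $P'\in\mathcal P(t+,P)$. By Lemma 1,

$$Y_t-y^{P'}_t(s,Y_s)=E^{P'}\Big[\int_{(t,s]}\Gamma\,dK^{P'}\ \Big|\ \mathcal F_{t+}\Big]\ge0.$$

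The variable $Y_t$ has an $\mathcal F_{t+}$-measurable version common to $P$ and $P'$, so this also holds $P$-a.s.

For $r\in(1,p)$, the expectation of the right side is at most $C_r\|K^{P'}_T-K^{P'}_t\|_{L^r(P')}$. Interpolating between (M1) and the uniform $L^p$ bound, we can make this arbitrarily small. This proves (2). Taking $s=T$ shows that $Y$ is unique.

The bracket $\langle Y^c,X^{c,P}\rangle=\int aZ\,dt$ determines $Z$ in the seminorm $|\cdot|_a$. Since $A^P$ does not jump with $X$, taking jump projections in (1) gives

$$\bar U^P=U-\kappa^P.$$

For a classical solution it gives $U^P=\bar U^P$.

Now let $(Y,Z,U)$ be a solution. Let $W$ be model-independent with $W\ge\bar U^P$ $m^P$-a.e. for all $P$. Then $H=(U-W)^+$ satisfies $H\le\kappa^{P'}$ $m^{P'}$-a.e. for all $P'$.

Take a jump time $\tau$, a law $P'\in\mathcal P(\tau,P)$, and a predictable version of $H$ common to $P$ and $P'$. Since $\widehat H_\tau$ is $\mathcal F_\tau$-measurable,

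$$E^P[\widehat H_\tau]=E^{P'}[\widehat H_\tau]\le E^{P'}[\widehat\kappa^{P'}_\tau].$$

By (M2) the left side is zero. Thus $U\le W$ $m^P$-a.e. This proves the minimality of $U$, and hence the uniqueness of $U$ and $\kappa^P$. Uniqueness of the canonical decomposition then determines $N^P$ and $A^P$. ∎

## 5. The value function

From now on we assume (P1)–(P3). The two lemmas of this section follow the scheme of [NvH, PTZ, PRS1]. We need them at raw stopping times and jointly in $(t,\omega)$, so we include proofs.

**Lemma 4.** *Let $P\in\mathcal P$ and let $\sigma\le\tau$ be raw times.*

*(a) The map $(t,Q)\mapsto\mathcal Y(t,Q)$ is Borel.*

*(b) $E^P[y^P_\tau\mid\mathcal F_\tau](\omega)=\mathcal Y(\tau(\omega),P^\tau_\omega)$ for $P$-a.e. $\omega$.*

*(c) If $P'\in\mathcal P(\tau,P)$ and $\eta=E^{P'}[y^{P'}_\tau\mid\mathcal F_\tau]$, then $E^{P'}[y^{P'}_\sigma\mid\mathcal F_\sigma]=E^P[y^P_\sigma(\tau,\eta)\mid\mathcal F_\sigma]$.*

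*Proof.* We use a weak form of the BSDE on $[t,\tau]$ with terminal value $\eta$, under a law $Q$. Let $\mathbb H$ be the Hilbert space of predictable triples $\theta=(y,z,u)$ supported in $(t,\tau]$, with

$$\|\theta\|^2=E\int(y^2+|z|_a^2+\|u\|_\nu^2)\,ds.$$

The Picard map $\Phi$ is characterised by the following identity for all $e=(y',z',u')\in\mathbb H$:

$$\langle\Phi\theta,e\rangle=E\Big[\int_t^\tau y'_s\Big(\eta+\int_s^\tau f(\theta)\,dr\Big)ds+\Big(\eta+\int_t^\tau f(\theta)\,dr\Big)I_\tau(z',u')\Big].\tag{13}$$

It is a contraction for an equivalent, exponentially weighted norm. Its fixed point is the solution.

We now choose a countable set of test elements. Consider the rational linear combinations of $1_B1_{(r,r']}$ times $(1,0,0)$, $(0,\mathbf e_i,0)$ or $(0,0,v)$. Here $r,r'\in\mathbb D$, the $\mathbf e_i$ are the coordinate vectors, $v\in\mathcal C$, and $B$ lies in a countable algebra generating $\mathcal F_r$. Multiply each combination by the indicator of

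$$\Big\{s\in(t,\tau]:\int_t^s\Big(\operatorname{tr}a_r+\int(1\wedge|x|^2)\,\nu_r(dx)\Big)dr\le k\Big\},\qquad k\in\mathbb N.$$

This gives a dense sequence $(e_j)$ in $\mathbb H$, with an enumeration that does not depend on $(t,Q)$.

For each $e_j$, the integral $u'*\tilde\mu$ is a pathwise integral, and $z'\cdot X^c$ is a finite sum of increments of $X^c$. The increments of $X^c$ are, uniformly in probability, the limits as $\varepsilon\to0$ of those of

$$X-\int b\,ds-(x1_{\{|x|>\varepsilon\}})*\mu+\iint x1_{\{\varepsilon<|x|\le1\}}\,\nu_s(dx)\,ds.$$

So $I_\tau(z',u')$ is a limit in probability of explicit Borel functions $I^\varepsilon$ of the path and the characteristics.

(a) Take $\tau=T$ and $\eta=\xi$. By (S1), the set of admissible pairs $(t,Q)$ is Borel, and so is the subset on which the data are square integrable.

On this subset, $\langle e_j,e_l\rangle$ is Borel in $(t,Q)$. So is $\langle\Phi e_j,e_l\rangle$: in (13), replace $I_\tau$ by $I^\varepsilon$ truncated at level $m$, let $\varepsilon\to0$, and then let $m\to\infty$. Hence

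$$\|\Phi e_j-e_j\|=\sup_l\frac{\langle\Phi e_j-e_j,e_l\rangle}{\|e_l\|}\qquad(0/0=0)$$

is Borel. Let $j_k(t,Q)$ be the first index for which this norm is below $1/k$. Then $e_{j_k}$ converges to the fixed point. Therefore $\mathcal Y(t,Q)=\lim_kE^Q[\xi+\int_t^Tf(e_{j_k})\,ds]$ is Borel.

(b) Let $\theta$ be the solution under $P$ on $[0,T]$. Build the elements $e_j$ on $(\tau,T]$, and test $\Phi\theta=\theta$ against $1_Be_j$ for $B\in\mathcal F_\tau$. The stochastic integral in (13) then has zero conditional mean given $\mathcal F_\tau$. So the term $\int_0^\tau f(\theta)\,dr$ can be removed from its coefficient.

Along a subsequence, $I^\varepsilon$ converges $P$-a.s., hence $P^\tau_\omega$-a.s. for a.e. $\omega$. By (S2), its limit is also the stochastic integral under $P^\tau_\omega$. Conditioning on $\mathcal F_\tau$ now shows that, for a.e. $\omega$, the triple $\theta1_{(\tau,T]}$ satisfies the fixed-point identity under $P^\tau_\omega$ against every $e_j$. It is therefore the solution under $P^\tau_\omega$. Both sides of (b) equal $E^{P^\tau_\omega}[\xi+\int_\tau^Tf(\theta)\,ds]$.

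(c) The solution $\theta$ under $P'$, restricted to $(0,\tau]$, is the fixed point for the terminal value $y^{P'}_\tau$. In the corresponding identities against the $e_j$, everything except $y^{P'}_\tau$ is $\mathcal F_\tau$-measurable. By (S3) and the approximation by $I^\varepsilon$, these quantities are the same under $P$ and $P'$.

We may therefore replace $y^{P'}_\tau$ by $\eta$, and then $P'$ by $P$. Both sides of (c) equal $E^P[\eta+\int_\sigma^\tau f(\theta)\,ds\mid\mathcal F_\sigma]$. ∎

**Lemma 5.** *The function $V$ is universally measurable on $[0,T]\times\Omega$. Let $P\in\mathcal P$ and let $\sigma\le\tau$ be raw times.*

*(a) $V_\tau\ge E^P[y^P_\tau\mid\mathcal F_\tau]$. For every $\varepsilon>0$ there is $P'\in\mathcal P(\tau,P)$ with $V_\tau\le\varepsilon+E^{P'}[y^{P'}_\tau\mid\mathcal F_\tau]$.*

*(b) $E^P[V_\tau^2]\le C$, and $V_T=\xi$ a.s.*

*(c) $V_\sigma\ge E^P[y^P_\sigma(\tau,V_\tau)\mid\mathcal F_\sigma]$.*

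*Proof.* We apply the analytic selection theorem [BS, Propositions 7.47 and 7.50], using (P1) and Lemma 4(a). It shows that $V$ is upper semianalytic. It also gives a universally measurable selector $Q(t,\omega)\in\mathcal P(t,\omega)$, wherever this set is nonempty. The selector satisfies $\mathcal Y\ge V-\varepsilon$ where $V<\infty$, and $\mathcal Y\ge1/\varepsilon$ where $V=\infty$.

Since $V_\tau(\omega)=V_{\tau(\omega)}(\omega_{\cdot\wedge\tau})$, the variable $V_\tau$ is measurable for the universal completion of $\mathcal F_\tau$. The first inequality in (a) follows from (P2) and Lemma 4(b).

Take an $\mathcal F_\tau$-measurable $P$-version of $Q(\tau(\omega),\omega_{\cdot\wedge\tau})$ and paste it with $P$ by (P3). The resulting law $P'$ lies in $\mathcal P(\tau,P)$ and has this kernel as its conditional law. By Lemma 4(b), the variable $\eta=E^{P'}[y^{P'}_\tau\mid\mathcal F_\tau]$ is the selected value of $\mathcal Y$.

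By (9), $E^P[\eta^2]\le C$. Hence $P(V_\tau=\infty)\le C\varepsilon^2$ for every $\varepsilon$, so $V_\tau<\infty$ a.s. It follows that $|V_\tau-\eta|\le\varepsilon$, which proves (a) and (b).

Finally, (a) under $P'$ and Lemma 4(c) give $V_\sigma\ge E^P[y^P_\sigma(\tau,\eta)\mid\mathcal F_\sigma]$. Let $\varepsilon\to0$ and use (8) to obtain (c). ∎

## 6. Proof of Theorem 2

In Steps 1–4 we fix $P\in\mathcal P$. We use the following observation twice.

**(O)** *If $S$ is raw, $\zeta\in L^2(\mathcal F^P_S)$ and $E[\zeta\mid\mathcal F_S]=0$, then $\zeta1_{[S,T]}$ is a martingale orthogonal to every $I(z,u)$.*

Indeed, both the strict past of $S$ and the variable $\widehat u_S$ are $\mathcal F_S$-measurable, up to null sets.

### Step 1. The process $Y$ exists and is a special semimartingale

Fix a partition $0=t_0<\dots<t_n=T$. Define $R=y(t_{i+1},V_{t_{i+1}})$ on $[t_i,t_{i+1})$, and $R_T=\xi$. By Lemma 5(c),

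$$k_i:=V_{t_i}-E[R_{t_i}\mid\mathcal F_{t_i}]\ge0.$$

Since $\Delta X_{t_i}=0$ a.s., the process $K=\sum_{1\le i<n}k_i1_{[t_i,T]}$ is predictable. Apply (O) to the variables $R_{t_i}-E[R_{t_i}\mid\mathcal F_{t_i}]$. It shows that $R$ satisfies (6) with this $K$ and with the concatenated integrands $(z,u)$.

For a stopping time $\rho$, let $\bar\rho$ be the first grid point strictly after $\rho$, or $T$ if $\rho=T$. This is a.s. equal to a raw time. By (9) and Lemma 5(b),

$$E[R_\rho^2]\le C\,E[V_{\bar\rho}^2+G^2]\le C.$$

Lemma 2 with $J=0$ therefore bounds $E[K_T+\int_0^T|f(R,z,u)|\,dt]$. Also $k_0\le C$, and

$$E[V_{t_i}-V_{t_{i+1}}\mid\mathcal F_{t_i}]=k_i+E\Big[\int_{t_i}^{t_{i+1}}f(R,z,u)\,dt\ \Big|\ \mathcal F_{t_i}\Big].$$

Consequently, for every partition,

$$\sum_iE\big|E[V_{t_{i+1}}-V_{t_i}\mid\mathcal F_{t_i}]\big|\le C.\tag{14}$$

So $V$ is a quasimartingale. By the maximal and upcrossing inequalities for quasimartingales, it has finite one-sided limits along $\mathbb D$ at all times, a.s. The exceptional set is defined without reference to $P$, so it is polar. Setting $Y=0$ on it for $t<T$, formula (3) defines a càdlàg $\mathbb G$-adapted process.

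For a stopping time $\rho$, let $d_k(\rho)$ be the first point of $2^{-k}T\mathbb N$ strictly after $\rho$, capped at $T$. It is a.s. equal to a raw time, and $V_{d_k(\rho)}\to Y_\rho$ a.s. By Lemma 5(b), the convergence also holds in $L^1$, and $E[Y_\rho^2]\le C$.

Passing to the limit in (14) shows that $Y$ is an $\mathbb F^P$-quasimartingale. By Rao's theorem it is a special semimartingale, so

$$Y=Y_0+I(Z,\bar U)+N-B,\tag{15}$$

with $N$ orthogonal and $B$ predictable of finite variation.

The process $Z$ can be chosen independently of $P$, as in [N, PRS2]. Karandikar's pathwise integral [Ka] gives one $\mathbb G$-adapted version of $[Y,X]$ that is valid under all $P$. Take the left derivative of its continuous part, as an upper limit along steps $1/k$, set to zero where infinite. Multiplying by the pseudo-inverse of $a$ gives a $\mathbb G$-predictable $Z$.

We record two consequences. First, Lemma 5(c) between $\tau$ and $d_k(\tau)$, together with (10), gives

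$$V_\tau\ge E[Y_\tau\mid\mathcal F_\tau]\quad\text{for every raw }\tau.\tag{16}$$

Second, take finitely many times $t$ and apply (14) to the partition formed by these times and the points $d_k(t)$. In the limit, $\sum_tE|V_t-E[Y_t\mid\mathcal F_t]|\le C$. So the summand vanishes for all but countably many $t$. Since $Y$ has at most countably many fixed times of discontinuity, Fubini's theorem gives

$$V_t=Y_{t-}\qquad dt\otimes P\text{-a.e.}\tag{17}$$

### Step 2. Identification of $U-\bar U$

The function $U$ in (3) is obtained by composing a universally measurable function with predictable maps. It therefore agrees with a predictable function outside a predictable null set, for any $\sigma$-finite measure on the predictable $\sigma$-field. Applying this to $m^P+m^{P'}$ shows that $U$ is model-independent.

The measure $\mu$ a.s. does not charge predictable $m^P$-null sets. Moreover, $\omega\oplus_t\Delta\omega_t=\omega_{\cdot\wedge t}$, and $V_t(X\oplus_t0)=Y_{t-}$ $dt\otimes P$-a.e. by (17). Hence, for every jump time $\tau$,

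$$\widehat U_\tau=V_\tau-Y_{\tau-}\quad\text{a.s. on }\{\tau<T\}.$$

Now let $\eta$ be bounded and $\mathcal F_\tau$-measurable. The function

$$H_t(\omega,x)=\eta(\omega\oplus_tx)\,1_{\{\tau(\omega\oplus_tx)=t<T\}}$$

is predictable. By Galmarino's test, $\widehat H_t=\eta1_{\{t=\tau<T\}}$. Using $H$ in the definition of the jump projection gives $\bar U_\tau(\Delta X_\tau)=E[\Delta Y_\tau\mid\mathcal F_\tau]$ on $\{\tau<T\}$.

Therefore $\kappa:=U-\bar U$ satisfies

$$\widehat\kappa_\tau=V_\tau-E[Y_\tau\mid\mathcal F_\tau]\quad\text{for every jump time }\tau,\tag{18}$$

both sides being zero on $\{\tau=T\}$. By (16) we may take $\kappa\ge0$. Also $E[\widehat\kappa_\tau^2]\le C$.

### Step 3. The drift remains increasing

We must show that the drift keeps its sign when part of $\kappa$ is moved into the jump integrand and into the generator. Fix $\varepsilon>0$ and put $\kappa^\varepsilon=\kappa1_{\{|x|>\varepsilon\}}$. We claim that

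$$A^\varepsilon:=B-\int_0^\cdot f(Y,Z,\bar U+\kappa^\varepsilon)\,dt-\int_0^\cdot\!\!\int\kappa^\varepsilon\,d\nu_t\,dt$$

is increasing.

Let $S_0=0$, and let $S_j$ be the time of the $j$-th jump of size greater than $\varepsilon$, or $T$ if there is none. Fix $j\ge1$ and put $S=S_j$ and $D=(S_{j-1},S_j]\times\{|x|>\varepsilon\}$. Define

$$R=Y1_{[0,S)}+V_S1_{[S,T]}.$$

By (18),

$$R=Y_{\cdot\wedge S}+(\kappa1_D)*\mu-\big(Y_S-E[Y_S\mid\mathcal F_S]\big)1_{[S,T]}.$$

The middle term equals $\widehat\kappa_S1_{[S,T]}$ and is square integrable. The last term is an orthogonal martingale by (O). So $R$ is special. On $[0,S]$ its integrands are $(Z,\bar U+\kappa1_D)$, and the predictable process $K$ in its decomposition (6) is

$$B-\int_0^\cdot f(Y,Z,\bar U+\kappa1_D)\,dt-\int_0^\cdot\!\!\int\kappa1_D\,d\nu_t\,dt.\tag{19}$$

Let $\sigma\le\tau\le S$ be stopping times. Put $\sigma_k=d_k(\sigma)\wedge S$ and $\tau_k=d_k(\tau)\wedge S$. These are a.s. equal to raw times. By the definition of $R$, we have $V_{\sigma_k}\to R_\sigma$ and $V_{\tau_k}\to R_\tau$ a.s., and both sequences are bounded in $L^2$. Lemma 5(c) and (10) give $E[R_\sigma]\ge E[y_\sigma(\tau,R_\tau)]$.

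By Lemma 3, the process (19) is increasing on $[0,S]$. On $(S_{j-1},S_j]$ it has the same increments as $A^\varepsilon$. Since $S_j=T$ eventually on each path, the claim follows.

### Step 4. The equation and the estimates

By (15), $Y$ satisfies (6) with $M=I(Z,\bar U+\kappa^\varepsilon)+N$ and $K=A^\varepsilon+\kappa^\varepsilon*\mu$.

The first time at which $\widehat\kappa^\varepsilon>\lambda$, capped at $T$, is a jump time. Steps 1–3 therefore verify the hypotheses of Lemma 2, with constants independent of $\varepsilon$ and $P$.

Let $\varepsilon\downarrow0$. Monotone convergence bounds $\kappa*\mu_T$ in $L^p$, and Fatou's lemma bounds $(\int_0^T\|U\|_\nu^2\,dt)^{1/2}$ in $L^p$. In particular, $\kappa$ belongs a.s. to $L^1\cap L^2(\nu_t(dx)\,dt)$. Thus $A^\varepsilon$ converges uniformly, a.s., to the predictable increasing process

$$A=B-\int_0^\cdot f(Y,Z,U)\,dt-\int_0^\cdot\!\!\int\kappa\,d\nu_t\,dt.$$

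This proves (1) with $K=A+\kappa*\mu$, and it proves (4) for $p<2$.

Suppose now that $G^P$ is uniformly bounded in $L^q$ for some $q>2$. By (9) and Jensen's inequality, the bounds on $V_\tau$, $Y_\rho$ and $\widehat\kappa_\tau$ hold in $L^q$. Then $Y^*_T$ and $(\widehat\kappa^\varepsilon)^*_T$ have tails of order $\lambda^{-q}$, uniformly in $P$ and $\varepsilon$. So (11) gives (4) for $p=2$.

### Step 5. Condition (M2)

By Lemma 1, $Y\ge y^P$ under every $P\in\mathcal P$. So (18) gives

$$E^{P'}[\widehat\kappa^{P'}_\tau]=E^{P'}[V_\tau-Y_\tau]\le E^{P'}[V_\tau-y^{P'}_\tau].$$

By Lemma 5(a), the right side is arbitrarily small for suitable $P'\in\mathcal P(\tau,P)$.

### Step 6. Condition (M1)

Since $\gamma=-1$ is allowed, the weight $\Gamma$ in (7) may vanish. A single nearly optimal law then need not make $K$ small. We therefore optimise again each time $\Gamma$ loses more than half its value in one jump.

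For raw $\sigma\le\tau$, put

$$c^P(\sigma,\tau)=E^P\Big[V_\sigma-V_\tau-\int_\sigma^\tau f^P(Y_-,Z,U)\,dt\Big].$$

This quantity is additive over adjacent intervals. By (S3) and model independence, it depends only on the restriction of $P$ to $\mathcal F_\tau$. By (4), the local martingales in (1) are martingales, so

$$c^P(\sigma,\tau)=E^P[V_\sigma-Y_\sigma]+E^P[K^P_\tau-K^P_\sigma]-E^P[V_\tau-Y_\tau].\tag{20}$$

**Claim.** *Given $P\in\mathcal P$, a raw time $\sigma$ and $\varepsilon>0$, there are $P'\in\mathcal P(\sigma,P)$ and a jump time $\sigma'\ge\sigma$ such that*

$$c^{P'}(\sigma,\sigma')\le\varepsilon,\qquad P'(\sigma'<T)\le4L^2E^{P'}[\sigma'-\sigma].$$

*Proof of the claim.* Let $\delta\in(0,1)$. By Lemma 5(a), choose $P'\in\mathcal P(\sigma,P)$ with $E^{P'}[V_\sigma-y^{P'}_\sigma]\le\delta$. We work under $P'$. By (16), the inequality $Y\ge y^{P'}$ and Lemma 1,

$$E[V_\sigma-Y_\sigma]\le\delta,\qquad E\int_{(\sigma,T]}\Gamma\,dK\le\delta.$$

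Let $D=\{\gamma<-1/2\}$, where $\gamma$ is the $\mathbb F$-predictable function from Lemma 1. Its sections satisfy $\nu_t(D_t)\le4L^2$. So $\mu$ has a.s. finitely many atoms in $D$.

Let $\sigma'$ be the smallest $t\in(\sigma,T)$ with $\widehat\gamma_t<-1/2$, and let $\sigma'=T$ if there is no smallest such $t$. This time is Borel and passes Galmarino's test, so it is a jump time. By compensation,

$$P'(\sigma'<T)\le E\int_\sigma^{\sigma'}\nu_t(D_t)\,dt\le4L^2E[\sigma'-\sigma].$$

Let $M'=I(\beta1_{(\sigma,T]},\gamma1_{D^c}1_{(\sigma,T]})$. Since $\log(1+x)\ge x-x^2$ for $x\ge-1/2$, and $\gamma<0$ on $D$, we have

$$\log\Gamma\ge-LT+M'-[M']\quad\text{on }[\sigma,\sigma').$$

Put $\underline\Gamma=\inf_{[\sigma,\sigma')}\Gamma$, with $\underline\Gamma=1$ if $\sigma=T$. As $E[M']_T\le2L^2T$, we obtain $E[(\log\underline\Gamma)^-]\le C$.

Let $\Xi=K_{\sigma'}-K_\sigma-\widehat\kappa_{\sigma'}$. On $\{\sigma'<T\}$ we have $\Xi=K_{\sigma'-}-K_\sigma$. Also $\Gamma$ is a.s. continuous at $T$. Hence $E[\underline\Gamma\,\Xi]\le\delta$. Using (4) with $p=3/2$,

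$$E[\Xi]\le\sqrt\delta+E[K_T;\underline\Gamma<\sqrt\delta]\le\sqrt\delta+C|\log\delta|^{-1/3}.$$

By (18) and (20), $c^{P'}(\sigma,\sigma')\le\delta+E[\Xi]$. Taking $\delta$ small proves the claim.

Now fix $P$, $t<T$, $s\in\mathbb D\cap(t,T)$ and $n\ge1$. Starting from $(P_0,\sigma_0)=(P,s)$, apply the claim $n$ times with $\varepsilon=n^{-2}$. This gives pairs $(P_i,\sigma_i)$ with $P_n=P_i$ on $\mathcal F_{\sigma_i}$. Therefore $P_n\in\mathcal P(t+,P)$ and $c^{P_n}(s,\sigma_n)\le1/n$. Moreover,

$$nP_n(\sigma_n<T)\le\sum_{i=1}^nP_n(\sigma_i<T)\le4L^2T.$$

By (18), (20) and (4),

$$c^{P_n}(\sigma_n,T)\le E^{P_n}[K^{P_n}_T;\sigma_n<T]\le Cn^{-1/3}.$$

Taking expectations in (1) gives

$$E^{P_n}[K^{P_n}_T-K^{P_n}_t]=E^P\Big[Y_t-V_s-\int_t^sf^P(Y,Z,U)\,dr\Big]+c^{P_n}(s,T).$$

The last term is at most $n^{-1}+Cn^{-1/3}$. The first term on the right tends to $0$ as $s\downarrow t$ in $\mathbb D$. This proves (M1) and completes the proof of Theorem 2. ∎

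## 7. Proof of Theorem 3

**(a)** By (15), equation (1) holds with $\bar U^P$ in place of $U$ and with the predictable process

$$\bar K^P=A^P+\int_0^\cdot\Big(\int\kappa^P\,d\nu^P_t+f^P_t(Y,Z,U)-f^P_t(Y,Z,\bar U^P)\Big)dt.$$

By (F2), the integrand lies between $0$ and $(1+L)\int\kappa^P\,d\nu^P_t$. So $\bar K^P$ is increasing, and

$$E^P[\bar K^P_T-\bar K^P_t]\le(1+L)\,E^P[K^P_T-K^P_t].$$

This gives (M1). The $L^p$ bound holds because taking the compensator of an increasing process multiplies the $L^p$ norm of its terminal value by at most $p$. Uniqueness is part of Theorem 1.

**(b)** By (18) and $\kappa^P\ge0$, condition (5) is equivalent to $\kappa^P=0$ for all $P$. In that case $U$ is an aggregator.

Conversely, let $W$ be a model-independent aggregator. By Theorem 1, $\bar U^P\le U\le W=\bar U^P$ $m^P$-a.e. Hence $\kappa^P=0$.

**(c)** First let $\xi$ be uniformly continuous, and let $\varrho$ be a common modulus of continuity for $\xi$ and $F$.

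Suppose that $\sup_{s\le t}|\omega_s-\omega'_s|\le\delta$, with $\delta$ small. The translation $w\mapsto w+(\omega'-\omega)_{\cdot\wedge t}$ preserves increments after $t$. It therefore maps $\mathcal P_\Theta(t,\omega)$ onto $\mathcal P_\Theta(t,\omega')$ and preserves the characteristics. It changes the terminal value and the generator by at most $\varrho(\delta)$. By (8),

$$V_t(\omega)\le V_t(\omega')+C\varrho(\delta),$$

and the same holds with $\omega$ and $\omega'$ exchanged.

Let $\tau$ be a jump time. Since paths are right-continuous, it follows that, outside a polar set,

$$Y_\tau(\omega)=\lim_kV_{d_k(\tau(\omega))}(\omega_{\cdot\wedge\tau}).$$

The right side is measurable for the universal completion of $\mathcal F_\tau$. So $E^{P'}[V_\tau-Y_\tau]$ has the same value for all $P'\in\mathcal P(\tau,P)$. By (18) and (M2), this value is $0$.

For the general case, let $V',Y'$ correspond to another terminal value $\xi'$. Lemma 5(a) and (8) give, for every raw $\tau$,

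$$E^P|V_\tau-V'_\tau|\le C\sup_{P'\in\mathcal P}\|\xi-\xi'\|_{L^2(P')}.$$

By Fatou's lemma the same bound holds for $Y_\tau-Y'_\tau$. Thus (5) passes to the limit.

**(d)** It is known that a pathwise value function need not have a càdlàg modification [NS, Example 4.6]. We place a discontinuity from the right at a jump of $X$.

Let $d=1$, $F=0$ and $\Theta=\{(0,a,\delta_1):a\in[1,2]\}$. Under every law of this model, $X$ is the sum of a continuous martingale and a compensated Poisson process of rate one. Let $\tau$ be the time of the first jump of size greater than $1/2$, or $T$ if there is none. With times capped at $T$, set

$$v=\limsup_k\ 2^k\sum_{0\le i<2^k}\big(X_{\tau+(i+1)4^{-k}}-X_{\tau+i4^{-k}}\big)^2,\qquad\xi=1_{\{\tau<T,\ v>3/2\}}.$$

If $a$ is constant after $\tau$, then $v$ equals that constant a.s. on $\{\tau<T\}$. This follows from Chebyshev's inequality and the Borel–Cantelli lemma.

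Up to and including time $\tau$, it is therefore optimal to choose $a=2$ after the jump. Strictly after $\tau$, the value of $\xi$ is known. Hence

$$V_t=1-e^{t-T}\ \text{ for }t<\tau,\qquad V_\tau=1\ \text{ on }\{\tau<T\},\qquad V_t=\xi\ \text{ for }t>\tau.$$

It follows that $Y_t=(1-e^{t-T})1_{\{t<\tau\}}+\xi1_{\{t\ge\tau\}}$.

Let $P_1$ be the law with $a\equiv1$, and let $P_2$ be the law with $a_t=1+1_{\{t>\tau\}}$. Then $\xi=0$ under $P_1$ and $\xi=1_{\{\tau<T\}}$ under $P_2$. So, on $\{t\le\tau\}$,

$$\bar U^{P_1}_t(1)=e^{t-T}-1,\qquad\bar U^{P_2}_t(1)=e^{t-T}.$$

The measures $P_1$ and $P_2$ coincide on all measurable subsets of $\{\tau=T\}$, an event of probability $e^{-T}$. Thus $m^{P_1}$ and $m^{P_2}$ coincide on a set of positive measure on which the two integrands differ. No function can aggregate them. ∎

In this example, the solution of Theorem 2 has $U_t(1)=e^{t-T}$ before the first jump under every law. The unit loss caused by choosing the wrong volatility just after the jump appears as $\kappa^{P_1}=1$.
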